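# Schaefer's Theorem for Ordered Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *constraint satisfaction problem (CSP)* asks whether finitely many variables can be given values that meet a list of constraints. We study CSPs whose values are vertices of a linearly ordered graph, and whose constraints are Boolean combinations of statements about order, adjacency and equality. For every finite set of allowed constraint types, the problem is in P or NP-complete, with the border predicted by the Bodirsky–Pinsker conjecture. The result contains the dichotomies for temporal CSPs, for graph satisfiability, and for the random tournament. It also yields tractable problems in which the order and the edges have to be constructed together.

## 1. Motivation and the Result

Bodirsky's habilitation thesis [4] leads up to two complexity classifications. One, obtained with Kára, covers the constraints definable from a dense linear order ([4, Theorem 10.1.1], [8]). The other, obtained with Pinsker, covers the constraints definable from the edge relation of a graph ([4, Theorem 9.1.4], [11]). Neither applies to constraints that mention both the order and the edges. We classify all such constraints.

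An *ordered graph* is a simple undirected graph with a linear order on its vertices. Let $\Psi$ be a finite set of quantifier-free formulas built from $x<y$, $E(x,y)$ and $x=y$.

> **Ordered-Graph-SAT$(\Psi)$**
> INSTANCE: A conjunction of formulas from $\Psi$, with variables substituted arbitrarily.
> QUESTION: Can the conjunction be satisfied in some ordered graph?

For distinct vertices $x,y$, the *colour* $c(x,y)$ is $1$ if they are adjacent and $0$ otherwise. Colours are added modulo 2.

**Example 1.1.** Let $\Psi$ consist of the following formulas for $a\in\{0,1\}$. Each also requires its four arguments to be distinct.

- $\mathrm{Lin}_a(v,x,y,z)$: $v<x,y,z$ and $c(v,x)+c(v,y)+c(v,z)=a$.
- $\mathrm{First}_a(x,y,u,v)$: $x<y$, $u<v$, and whichever of the pairs $xy$, $uv$ contains the least of the four vertices has colour $a$.

If the order is projected away, these formulas become linear equations and positive and negative 2-clauses. This Boolean language is NP-complete [19]. Nevertheless, Ordered-Graph-SAT$(\Psi)$ is in P (Example 5.5).

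**Example 1.2.** Add to this $\Psi$ the formula $x<y\wedge u<v\wedge c(x,y)=c(u,v)$. Colours can now be copied to fresh pairs, so every Boolean constraint can be given its own vertices. The problem becomes NP-complete.

**Theorem 1.3.** *For every $\Psi$, Ordered-Graph-SAT$(\Psi)$ is in P or NP-complete.*

The *random ordered graph* $\mathfrak D=(D;<,E)$ is the countable homogeneous ordered graph into which all countable ordered graphs embed. The problems above are exactly the CSPs of its *first-order reducts* with finite signature, that is, of the structures on $D$ whose relations are definable in $\mathfrak D$. We prove the following more precise statement.

**Theorem 1.4.** *Let $\mathfrak B$ be a first-order reduct of $\mathfrak D$ with finite signature, and let $\mathfrak C$ be its model-complete core. Exactly one of the following holds.*

1. *Every finite structure has a primitive positive interpretation with parameters in $\mathfrak C$. In this case $\mathrm{CSP}(\mathfrak B)$ is NP-complete.*
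2. *$\mathfrak C$ has a pseudo-Siggers polymorphism. In this case $\mathrm{CSP}(\mathfrak B)$ is in P.*

That exactly one of the two algebraic conditions holds is a theorem of Barto and Pinsker [3]. What we prove is tractability in the second case.

**Earlier work.** Theorem 1.4 is the case of $\mathfrak D$ in the Bodirsky–Pinsker conjecture, which remains open in general (see [15]). Since [4], Mottet and Pinsker have confirmed the conjecture for the random tournament [18], which is also a reduct of $\mathfrak D$. Mottet, Nagy and Pinsker have confirmed it for many homogeneous hypergraphs [16]. Their algorithm uses an auxiliary order, but their constraints cannot refer to it.

Order has been combined with other data in several ways. In the generic combinations of Bodirsky and Greiner [5], each constraint belongs to one of the two theories. Products of dense orders are classified in [7]. Bodirsky and Grzywaczyk [6] study fixed-point definability over finitely many copies of $(\mathbb Q;<)$. None of these results covers the reducts of $\mathfrak D$.

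Our proof uses the dichotomies of [8, 11, 18] for the reducts that they cover. It also uses the classification of the automorphism groups of reducts of $\mathfrak D$ by Bodirsky, Pinsker and Pongrácz [13].

**Outline.** Section 3 reduces the classification to templates that contain the orbits of increasing pairs. Section 4 shows that a template of this kind in case 2 is closed under a *cut rule*, and that for each fixed order its constraints on the colours lie in one of Schaefer's tractable classes. Section 5 turns these two properties into algorithms, and Section 6 concludes the proof.

## 2. Preliminaries

### 2.1. Configurations

Put $G=\mathrm{Aut}(\mathfrak D)$. We often use the *extension property*: for finite $U\subset D$, every open interval contains points with any prescribed set of neighbours in $U$.

For a finite set $X$, an orbit of $G$ on $D^X$ is called a *configuration* on $X$. It consists of a weak linear order on $X$ and a colour for each pair of distinct classes. The injective configurations are the ordered graphs on $X$. We view a definable relation $R\subseteq D^X$ as a set of configurations, and write $\mathrm{ord}(R)$ for the set of their weak orders. For $i\in\{0,1\}$ let
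$$O_i=\{(x,y)\mid x<y,\ c(x,y)=i\}.$$

Let $t,s$ be configurations on $X$. A pair $p=xy$ is *parallel* in $t,s$ if both order it strictly and in the same way. It is *opposite* if both order it strictly and in different ways. Its colour in $t$ is $t(p)$.

For a linear order $o$ on $X$, the *fibre* $R_o$ is the set of colourings that occur in $R$ together with $o$. It is a Boolean relation with one coordinate for each pair.

### 2.2. Polymorphisms and hardness

We abbreviate primitive positive by pp, and refer to [4, Chapters 3 and 5] for the basic theory. In an $\omega$-categorical structure, the pp-definable relations are those preserved by all polymorphisms. In a model-complete core, all orbits of tuples are pp-definable.

We call a structure *hard* if it pp-constructs $K_3$ in the sense of [2]. Pp-constructibility is transitive. It includes pp-interpretations, homomorphic equivalence, and the addition of constants to an $\omega$-categorical model-complete core.

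**Theorem 2.1** ([1, 2, 3]). *Let $\mathfrak B$ be a first-order reduct of a homogeneous structure with finite relational signature, and let $\mathfrak C$ be its model-complete core. The following are equivalent.*

- *$\mathfrak B$ is hard.*
- *$\mathfrak C$ pp-interprets all finite structures with parameters.*
- *$\mathfrak C$ has no pseudo-Siggers polymorphism, that is, no polymorphism $g$ such that for some endomorphisms $e_1,e_2$*
$$e_1g(x,y,x,z,y,z)=e_2\,g(y,x,z,x,z,y).$$

*The CSP of a hard structure with finite signature is NP-hard.*

Let Betw, Cycl and Sep be the betweenness, cyclic order and separation relations of a linear order.

**Theorem 2.2** ([8, 11, 18]). *A first-order reduct with finite signature of $(\mathbb Q;<)$, of the random graph, or of the random tournament is hard or has its CSP in P. The structures $(\mathbb Q;\mathrm{Betw})$, $(\mathbb Q;\mathrm{Cycl})$ and $(\mathbb Q;\mathrm{Sep})$ are hard.*

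### 2.3. Canonical functions

Finite ordered graphs form a Ramsey class. We use two standard consequences.

**Lemma 2.3** ([12, 14]; see [4, Section 8.3]). *Let $f$ be an $n$-ary polymorphism of a first-order reduct of $\mathfrak D$.*

*(a) Let $U_1,\dots,U_n\subset D$ be finite. There is a polymorphism $f'$ such that the configuration of $(f'(a),f'(b))$ depends only on the types of the pairs $(a_i,b_i)$ over $U_i$. On each finite set, $f'$ agrees with a map $\alpha f(\beta_1x_1,\dots,\beta_nx_n)$, where $\alpha,\beta_i\in G$ and $\beta_i$ fixes $U_i$ pointwise.*

*(b) There is a polymorphism $f'$ such that the configuration of $(f'(a),f'(b))$ depends only on the configuration of the $2n$-tuple $(a,b)$. On each finite set, $f'$ agrees with a map $\alpha f(\beta x_1,\dots,\beta x_n)$, where $\alpha,\beta\in G$.*

In the setting of (a), let $I_i$ be an open interval between consecutive points of $U_i\cup\{\pm\infty\}$. Let $I_i^\circ$ be the set of its points with no neighbour in $U_i$. This set induces a copy of $\mathfrak D$. We call $\prod_i I_i^\circ$ a *box*.

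**Lemma 2.4.** *For $a,b$ in a box, the order relation between $f'(a)$ and $f'(b)$ depends only on the order relations between the $a_i$ and $b_i$.*

*If $n=2$ and $f'$ preserves $<$ and $\neq$, then $f'$ is dominated on the box by one of its arguments: for some $i$, $a_i<b_i$ implies $f'(a)<f'(b)$. Moreover, on the box $f'$ either depends only on argument $i$, or is injective and breaks ties by the other argument, increasingly or decreasingly.*

*Proof.* Let $(a,b)$ and $(a',b')$ have the same order relations. By the extension property there is an $m$ in the box such that $(a,m)$ and $(m,b)$ both have the type of $(a',b')$ in each coordinate. The first claim follows from the transitivity of $<$, $=$ and $>$.

For the second claim, $a_1<b_1$ and $a_2>b_2$ imply $f'(a)\ne f'(b)$. By symmetry, suppose that they imply $f'(a)<f'(b)$. If $a_1<b_1$ and $a_2=b_2$, choose $m$ with $a_1<m_1<b_1$ and $m_2>a_2$. Then $f'(a)<f'(m)<f'(b)$. So the first argument dominates. The three possible outcomes for $a_1=b_1$, $a_2<b_2$ give the last statement. ∎

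### 2.4. The operation ll

Let $\mathrm{lex}(t,s)$ be the weak order that compares by $t$ and breaks ties by $s$. An *initial segment* of $t$ is a downward closed union of classes. For such a set $L$, the weak order $\mathrm{ll}(t,L,s)$ puts $L$ before its complement, orders $L$ by $\mathrm{lex}(t,s)$, and orders the complement by $\mathrm{lex}(s,t)$. Closure under this construction is the same as preservation by the operation ll of Bodirsky and Kára.

**Lemma 2.5.** *Given constraints of bounded arity that are ll-closed sets of weak orders, one can in polynomial time detect unsatisfiability, or find two variables that are equal in all solutions, or find a solution that is a linear order.*

*Proof.* Satisfiability of such constraints is in P [9], and $<$ and $\neq$ are ll-closed. Test each disequality $x\neq y$ separately. If all tests succeed, combining their solutions by lex gives a linear solution. One is found by fixing the direction of one pair at a time. ∎

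## 3. Endomorphisms

The aim of this section is the following reduction.

**Proposition 3.1.** *Let $\mathfrak B$ be a first-order reduct of $\mathfrak D$ that is not hard. Then at least one of the following holds.*

1. *$\mathfrak B$ is homomorphically equivalent to a first-order reduct of $(\mathbb Q;<)$, of the random graph, or of the random tournament.*
2. *The expansion $(\mathfrak B,O_0,O_1)$ is not hard.*

The first step is an instance of the method of [17].

**Lemma 3.2.** *Every first-order reduct $\mathfrak B$ of $\mathfrak D$ is a model-complete core or is homomorphically equivalent to a first-order reduct of $(\mathbb Q;<)$.*

*Proof.* Let $\mathfrak C$ be the model-complete core of $\mathfrak B$, with homomorphisms $b\colon\mathfrak B\to\mathfrak C$ and $a\colon\mathfrak C\to\mathfrak B$. Apply Lemma 2.3(a), without constants, to $ab$. By Lemma 2.4 the resulting endomorphism $e$ is constant, increasing or decreasing. In the last two cases it acts on colours by a map $\{0,1\}\to\{0,1\}$. If $e$ or this map is constant, the image of $e$ is a point or a monochromatic copy of $(\mathbb Q;<)$, and the second alternative holds.

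Otherwise every configuration occurs in the image of $e$, and hence in the image of $a$. Let $f$ be an endomorphism of $\mathfrak B$ and $t$ a tuple. Write $t=\alpha a(u)$ with $\alpha\in G$. Since $bf\alpha a$ is an endomorphism of $\mathfrak C$, some $\beta\in\mathrm{Aut}(\mathfrak C)$ satisfies $\beta bf(t)=u$. So the endomorphism $\alpha a\beta b$ maps $f(t)$ back to $t$.

It follows that the pairs $(t,f(t))$, over all $t$ and $f$, form a back-and-forth system. Hence every endomorphism agrees with an automorphism on every finite set. ∎

Let $T(x,y)$ mean $x\ne y\wedge(x<y\Leftrightarrow E(x,y))$. Then $(D;T)$ is the random tournament.

**Theorem 3.3** ([13, Sections 2 and 3]). *Every closed permutation group containing $G$ is generated, as a closed group, by $G$ and some of the following:*

- *the groups $\mathrm{Aut}(D;<)$, $\mathrm{Aut}(D;E)$ and $\mathrm{Aut}(D;T)$;*
- *four permutations that preserve* Sep *but not $<$;*
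- *four order-preserving permutations, which change the colours of, respectively, all pairs, the pairs containing a fixed vertex, the pairs below a fixed irrational cut, and the pairs above such a cut.*

**Lemma 3.4.** *Let $\mathfrak B$ be a first-order reduct of $\mathfrak D$ and a model-complete core. If $\Gamma=\mathrm{Aut}(\mathfrak B)$ preserves* Sep, *then one of $<$,* Betw, Cycl, Sep *is pp-definable in $\mathfrak B$.*

*Proof.* Let $\Delta$ be the closed group generated by $\Gamma$ and $\mathrm{Aut}(D;<)$. By Cameron's theorem [4, Section 10.2], $\Delta=\mathrm{Aut}(D;J)$ for one of the four listed relations $J$. Up to a permutation of coordinates, $J$ is the $\Delta$-orbit of the increasing $m$-tuples, where $m\geq2$ is its arity.

Choose $u_0<a_1<u_1<\dots<a_m<u_m$, and let $P_i$ be the $\Gamma$-orbit of $(a_i,\bar u)$. The relation
$$S(x_1,\dots,x_m)\;:\Leftrightarrow\;\exists\bar y\ \bigwedge_i P_i(x_i,\bar y)$$
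is pp-definable and non-empty. Given $\bar x\in S$, move its witness to $\bar u$ by an element of $\Gamma$. Since $\Gamma$ preserves Sep and $\bar u$ has at least three entries, $x_i$ then lies between $u_{i-1}$ and $u_i$. Thus $S\subseteq J$.

No conjunct contains two of the $x_i$. By the extension property, membership in $S$ therefore depends only on the order of $\bar x$. So $S$ is $\Delta$-invariant, and $S=J$. ∎

*Proof of Proposition 3.1.* Suppose that item 1 fails. Then $\mathfrak B$ is a model-complete core by Lemma 3.2, and $\Gamma=\mathrm{Aut}(\mathfrak B)$ contains none of the three groups in Theorem 3.3. Hence $\Gamma$ preserves Sep. By Lemma 3.4 and Theorem 2.2, $<$ is pp-definable. So $\Gamma$ is generated by $G$ and some of the four order-preserving permutations.

For an order-preserving map $\gamma$ and $x<y$, put $\delta_\gamma(x,y)=c(x,y)+c(\gamma x,\gamma y)$. These changes add up under composition. On a finite set, each generator can be applied at any vertex or cut. The changes so obtained span, respectively, the constants and the functions of the forms $a(x)+a(y)$, $b(y)$ and $a(x)$.

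Consequently, for one row of the table below, an order-preserving map $\gamma$ on a finite set extends to an element of $\Gamma$ exactly when $\delta_\gamma$ has the form shown on the left. Here $a,b$ are arbitrary Boolean functions and $k$ is a constant.

Fix pairwise non-adjacent $d_1<d_2<d_3$, and let $I=(d_1,d_2)$. The right column defines a colouring $c'$ of the pairs $x<y$ in $I$.

| $\delta_\gamma(x,y)$ | $c'(x,y)$ |
|---|---|
| $0$ | $c(x,y)$ |
| $k$ | $c(x,y)+c(d_1,d_2)$ |
| $a(x)+a(y)$ | $c(x,y)+c(d_1,x)+c(d_1,y)$ |
| $a(x)+a(y)+k$ | $c(x,y)+c(d_1,x)+c(d_1,y)+c(d_1,d_2)+c(d_1,d_3)+c(d_2,d_3)$ |
| $a(x)$ | $c(x,y)+c(x,d_2)$ |
| $b(y)$ | $c(x,y)+c(d_1,y)$ |
| $a(x)+b(y)$ | $c(x,y)+c(x,d_2)+c(d_1,y)+c(d_1,d_2)$ |

In each row, $c'$ is invariant under the stabiliser $\Gamma'$ of $d_1,d_2,d_3$ in $\Gamma$, and $c+c'$ has the form shown on the left. Moreover, $c'=c$ on the set $I^\circ$ of points of $I$ with no neighbour among the $d_i$.

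Let $O_i'$ be the $\Gamma'$-orbit containing the increasing pairs of colour $i$ in $I^\circ$. Let $\mathfrak A$ be the structure induced by $\mathfrak B$ on $I$, expanded by $O_0'$ and $O_1'$. It is pp-interpretable with parameters in $\mathfrak B$, and so it is not hard.

The substructure of $\mathfrak A$ on $I^\circ$ is isomorphic to $(\mathfrak B,O_0,O_1)$. Conversely, an embedding of the ordered graph $(I;<,c')$ into $\mathfrak D$ agrees with an element of $\Gamma$ on each finite set, and it maps $O_i'$ into $O_i$. So $\mathfrak A$ and $(\mathfrak B,O_0,O_1)$ are homomorphically equivalent. ∎

## 4. First-order Expansions of $(D;O_0,O_1)$

In this section $\mathfrak B$ is a first-order reduct of $\mathfrak D$ that contains $O_0$ and $O_1$ and is not hard. Its endomorphisms preserve configurations, so it is a model-complete core. The formulas
$$\exists z\,(O_0(x,z)\wedge O_0(z,y))\qquad\text{and}\qquad\exists z\,(O_0(x,z)\wedge O_1(y,z))$$
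define $<$ and $\neq$. Since $(D;>,E)\cong\mathfrak D$, we are free to reverse the order.

### 4.1. Producing a cut rule

**Definition 4.1.** A *cut rule* $h$ assigns to configurations $t,s$ on a finite set $X$, and to an initial segment $L$ of $t$, a configuration $h(t,L,s)$ with weak order $\mathrm{ll}(t,L,s)$. It must commute with renaming and with restriction to subsets of $X$.

The colour of a pair in $h(t,L,s)$ thus depends only on the restrictions of $t$, $L$ and $s$ to that pair. In particular, a parallel pair $p$ with $i$ ends in $L$ receives the colour $\varphi_i(t(p),s(p))$, for fixed Boolean operations $\varphi_0,\varphi_1,\varphi_2$. We require these to be idempotent. Each is then one of the projections $\mathrm{pr}_1,\mathrm{pr}_2$, or $\min$, or $\max$.

**Proposition 4.2.** *Possibly after reversing the order, there is a cut rule under which all relations pp-definable in $\mathfrak B$ are closed.*

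The choice of boxes and the iteration over initial segments in the proof follow Bodirsky and Kára [8]. The colours are used to exclude the non-injective operations that are tractable in the temporal setting.

*Proof.* **Step 1: two boxes.** Let $a$ be an increasing and $b$ a decreasing triple, both without edges. The set $R$ of all $f(a,b)$, for binary polymorphisms $f$, is pp-definable. Suppose that $R\subseteq\mathrm{Betw}$. Require any three consecutive entries of $x,u_1,u_2,y,u_3,u_4,z$ to be in $R$, and quantify the $u_i$ existentially. By the extension property this defines $\mathrm{Betw}(x,y,z)$, which makes $\mathfrak B$ hard.

So for some $f$ the three values $f(a_i,b_i)$, which are distinct, are not monotone. Reversing the order if necessary, assume that the middle one is least. Put
$$K=(a_1,a_2)\times(b_3,b_2),\qquad K_1=(a_3,\infty)\times(b_3,b_2),\qquad K_2=(a_1,a_2)\times(b_1,\infty).$$
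Since $f$ preserves $<$, its values on $K$ lie below its values on $K_1$ and on $K_2$. This remains true after applying Lemma 2.3(a) with the entries of $a$ and $b$ as constants.

By Lemma 2.4, one argument dominates on the box inside $K$. Exchanging the arguments, and with them $K_1$ and $K_2$, we may assume that it is the second. Now reverse the order. We obtain intervals $I_1<I_2$ and $J$ such that

- the values of $f$ on the *low* box $I_1^\circ\times J^\circ$ lie below its values on the *high* box $I_2^\circ\times J^\circ$;
- the second argument dominates on the high box.

Given $t,L,s$, we can realise $t$ with $L$ in $I_1^\circ$ and the rest in $I_2^\circ$, and realise $s$ in $J^\circ$. Write $f(t,L,s)$ for the configuration obtained by applying $f$. Every pp-definable $R$ is closed under this construction.

**Step 2: $\mathrm{ord}(R)$ is closed under lex.** Suppose that $f$ is injective on one of the two boxes. By Lemma 2.4, $\mathrm{ord}(R)$ is closed under comparing by $t$ and breaking ties by $s$, or by the reverse of $s$. In the latter case, applying the operation twice with the same $t$ gives $\mathrm{lex}(t,s)$.

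Otherwise, $f$ depends only on the second argument on the high box, and only on one argument on the low box. Suppose that this is the first argument. Fix $x\in I_1^\circ$ and $y\in J^\circ$. For $i=0,1$ choose $x_i\in I_2^\circ$ and $y_i\in J^\circ$ with $(x,x_i),(y_i,y)\in O_i$. Then $(f(x,y_i),f(x_i,y))\in O_i$. But this pair does not depend on $i$, a contradiction.

So $f$ depends only on the second argument on both boxes. The order of $f(t,L,s)$ is then obtained from that of $s$ by moving $L$ to the front. Doing this for all initial segments $L$ of $t$ in turn gives $\mathrm{lex}(t,s)$.

**Step 3: $\mathrm{ord}(R)$ is closed under ll.** Let $t,s\in R$, and let $L$ be an initial segment of $t$. Choose $t',s'\in R$ with orders $\mathrm{lex}(t,s)$ and $\mathrm{lex}(s,t)$. They have the same classes. Let $L_j$ be the union of the first $j$ classes of $t'$, and put
$$u_0=s',\qquad u_j=f(t',L_j,u_{j-1}).$$
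By induction, $u_j$ lists $L_j$ in the order of $t'$, followed by the rest in the order of $s'$. Indeed, $t'$ and $u_{j-1}$ have the same order on $L_j$, and the second argument dominates outside $L_j$. When $L_j=L$, the order of $u_j$ is $\mathrm{ll}(t,L,s)$.

**Step 4: the rule.** Fix $d\in D$. For finite $F\subset D^2$, view the two coordinate maps as configurations $t,s$ on $F$, and let $L=\{x\in F\mid x_1<d\}$. The restrictions of binary polymorphisms to $F$ form a pp-definable relation containing $t$ and $s$. By Step 3, some polymorphism orders $F$ by $\mathrm{ll}(t,L,s)$. By compactness, one polymorphism does so for all $F$.

Apply Lemma 2.3(a) with $U_1=\{d\}$ and $U_2=\emptyset$, which does not change this property. Define $h(t,L,s)$ as in Step 1, using the intervals $(-\infty,d)$, $(d,\infty)$ and $D$. The $\varphi_i$ are idempotent because $O_0$ and $O_1$ are preserved. ∎

### 4.2. Fibres

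Example 1.1 shows that the colourings allowed by tractable constraints can form an NP-complete Boolean language. This cannot happen once the order is fixed.

**Proposition 4.3.** *One of the Boolean operations $\min$, $\max$, majority, minority preserves all fibres of all relations pp-definable in $\mathfrak B$.*

Comparing the projections that one polymorphism induces in different places is an idea from [10]. We apply it to the two sides of the pseudo-Siggers identity.

*Proof.* Suppose not. By Post's classification of Boolean clones, every idempotent Boolean operation that preserves all fibres is then a projection.

By Theorem 2.1, $\mathfrak B$ has a pseudo-Siggers polymorphism $g$. The operations $g(x,y,x,z,y,z)$ and $g(y,x,z,x,z,y)$ produce the same configurations, since endomorphisms preserve configurations. This property survives Lemma 2.3(b). So we may also assume that the configuration of $(g(a),g(b))$ depends only on that of $(a,b)$.

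**Blowing up vertices.** We use four *patterns*, which are maps on $\{1,\dots,6\}$:
$$\iota=(1,2,3,4,5,6),\qquad\pi_1=(1,2,1,3,2,3),\qquad\pi_2=(2,1,3,1,3,2),\qquad\varepsilon=(1,1,1,1,1,1).$$
Let $t_1,\dots,t_6$ lie in a fibre $R_o$ on $X$, and assign a pattern $\kappa_x$ to each $x\in X$. Assume the following compatibility condition: $t_r(xy)=t_{r'}(xy)$ whenever $\kappa_x(r)=\kappa_x(r')$ and $\kappa_y(r)=\kappa_y(r')$.

Form the ordered graph on the points $(x,\kappa_x(r))$, ordered lexicographically. For $x\neq y$, give the pair $(x,\kappa_x(r))$, $(y,\kappa_y(r))$ the colour $t_r(xy)$. Give all other pairs colour $0$, and embed this graph into $\mathfrak D$.

For each $r$, the tuple $x\mapsto(x,\kappa_x(r))$ realises $t_r$. Applying $g$ to these six tuples gives a member of $R_o$. Its colour on a pair $x<y$ is
$$\Phi_{\kappa_x\kappa_y}\big(t_1(xy),\dots,t_6(xy)\big),$$
where $\Phi_{\kappa\lambda}$ is an idempotent, possibly partial, Boolean operation that depends only on $\kappa$ and $\lambda$.

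For $a\in\{0,1\}^3$ and $\pi\in\{\pi_1,\pi_2\}$, write $a\pi=(a_{\pi(1)},\dots,a_{\pi(6)})$. We have
$$\Phi_{\pi_1\pi_1}(a\pi_1)=\Phi_{\pi_2\pi_2}(a\pi_2),\qquad\Phi_{\varepsilon\pi_1}(a\pi_1)=\Phi_{\varepsilon\pi_2}(a\pi_2),\qquad\Phi_{\pi_1\varepsilon}(a\pi_1)=\Phi_{\pi_2\varepsilon}(a\pi_2).\tag{1}$$
Indeed, in each equation both sides use the same blown-up graph, and they evaluate the two sides of the pseudo-Siggers identity on it.

Note that $\pi_1(i)\neq\pi_2(i)$ for all $i$. Given $i\le6$ and $j\le3$, we can therefore choose $\pi\in\{\pi_1,\pi_2\}$ with $\pi(i)\ne j$. For $t,s\in R_o$ we then put
$$t_r=t\ \text{ if }\pi(r)=\pi(i),\qquad t_r=s\ \text{ otherwise.}\tag{2}$$

**Step 1: fibres decompose into stars.** Giving all vertices the same pattern shows that $\Phi_{\iota\iota}$ and $a\mapsto\Phi_{\pi_1\pi_1}(a\pi_1)$ preserve all fibres. So they are projections, say onto coordinates $i$ and $j$. Use (2), and give the pattern $\iota$ to an initial segment $L$ of $o$ and the pattern $\pi$ to the other vertices. This choice is compatible.

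By (1), the resulting colouring $\sigma(t,L,s)\in R_o$ agrees with $t$ on the pairs inside $L$ and with $s$ on the pairs outside $L$. On the pairs with one end in $L$ it equals $\varphi(t,s)$, for one fixed idempotent operation $\varphi$.

Suppose that $\varphi=\min$. Let $L_k$ consist of the first $k$ vertices, and put
$$u_0=t,\qquad u_k=\sigma\big(u_{k-1},L_{k-1},\sigma(t,L_k,s)\big).$$
We claim that $u_k$ equals $\min(t,s)$ on all pairs meeting $L_k$. Pairs inside $L_{k-1}$ keep their colour from $u_{k-1}$. Pairs with one end in $L_{k-1}$ do too, since $\sigma(t,L_k,s)\geq\min(t,s)$. Pairs whose smaller end is the $k$-th vertex take the colour $\min(t,s)$ from $\sigma(t,L_k,s)$. This proves the claim. So $\min$ preserves all fibres, a contradiction. The case $\varphi=\max$ is dual.

The *upper star* of $x$ is the set of pairs whose smaller end is $x$. The *lower star* is the set of pairs whose larger end is $x$. If $\varphi=\mathrm{pr}_1$, then $\sigma$ takes the upper stars of $L$ from $t$ and the other upper stars from $s$. Since $L$ is arbitrary, every fibre is the product of its projections to the upper stars. If $\varphi=\mathrm{pr}_2$, the same holds for lower stars. We treat the first case. The second is symmetric, using the last equation of (1).

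**Step 2: stars decompose into pairs.** Give one vertex $x$ the pattern $\varepsilon$, and give all other vertices the pattern $\iota$, or all of them the pattern $\pi_1$. This shows that $\Phi_{\varepsilon\iota}$ and $a\mapsto\Phi_{\varepsilon\pi_1}(a\pi_1)$ preserve the projection of every fibre to every upper star. By Step 1 they preserve all fibres. So they too are projections, say onto coordinates $i$ and $j$.

Use (2) for these $i,j$. Give $x$ the pattern $\varepsilon$, and give each other vertex the pattern $\iota$ or $\pi$, chosen freely. This choice is compatible. By (1), the result has colour $t(xy)$ on a pair $x<y$ if $y$ has pattern $\iota$, and colour $s(xy)$ if $y$ has pattern $\pi$.

Hence each projection to an upper star, and therefore each fibre, is a product of unary relations. Again $\min$ preserves all fibres, a contradiction. ∎

## 5. Algorithms

**Proposition 5.1.** *Let $\mathfrak B$ be a first-order reduct of $\mathfrak D$ with finite signature that contains $O_0$ and $O_1$. Suppose that its pp-definable relations are closed under a cut rule $h$, and that their fibres are preserved by some $\omega\in\{\min,\max,\mathrm{majority},\mathrm{minority}\}$. Then $\mathrm{CSP}(\mathfrak B)$ is in P.*

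An instance consists of a set $V$ of variables and of constraints $(X_j,R_j)$. Here $X_j\subseteq V$ has bounded size, and $R_j$ is a set of configurations on $X_j$. A solution is a configuration on $V$ whose restriction to each $X_j$ lies in $R_j$. When applying $h$ within a constraint, we tacitly restrict all arguments to $X_j$. We add a trivial constraint on every pair of variables.

An instance is *pair-consistent* if, for each pair, all constraints containing it have the same projection to it. This can be established in polynomial time by deleting configurations. Doing so changes no solution and keeps the constraints pp-definable.

The *order instance* has the constraints $(X_j,\mathrm{ord}(R_j))$, which are ll-closed. To *normalise* an instance, we establish pair-consistency and apply Lemma 2.5 to the order instance. We reject if it is unsatisfiable. If two variables are equal in all its solutions, we identify them and start again. Otherwise we stop with a linear order $o$ that solves the order instance.

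### 5.1. Tractability of types min and max

**Lemma 5.2.** *If $\varphi_0$ or $\varphi_2$ is $\min$ or $\max$, then every normalised instance has a solution.*

*Proof.* By symmetry between the colours, consider $\min$. Put $m(t,s)=h(t,X,s)$ if $\varphi_2=\min$, and $m(t,s)=h(s,\emptyset,t)$ otherwise. Then $m(t,s)$ has order $\mathrm{lex}(t,s)$ and takes the minimum colour on parallel pairs.

For each pair $p$, let $\alpha(p)$ be the least colour that occurs in the common projection to $p$ together with the direction given by $o$. Fix $j$, and choose $t\in R_j$ with order $o$. For each pair $p$ in $X_j$, choose $s_p\in R_j$ with this direction and colour $\alpha(p)$ on $p$.

Each $m(t,s_p)$ has order $o$, has colour $\alpha(p)$ on $p$, and is at least $\alpha$ on every pair. Combining these ordered graphs by $m$ gives a member of $R_j$ with order $o$ and colouring $\alpha$. So $(o,\alpha)$ is a solution. ∎

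From now on, $\varphi_0$ and $\varphi_2$ are projections.

### 5.2. Injective solutions

Call a set of ordered graphs on $X$ *admissible* if it is closed under $h$ and $\omega$ preserves its fibres. Admissibility is kept when we establish pair-consistency, fix the direction of a pair, or fix both its direction and its colour. This holds because $h$ commutes with restriction, and because $\omega$ and the $\varphi_i$ are idempotent.

**Lemma 5.3.** *If $\varphi_0$ and $\varphi_2$ are projections, then satisfiability of instances with admissible constraints $(X_j,S_j)$ of bounded arity is in P.*

*Proof.* All solutions are now ordered graphs on $V$.

**Case A: $\varphi_2=\mathrm{pr}_2$ or $\varphi_0=\mathrm{pr}_1$.** Put $\tau(t,s)=h(t,X,s)$ in the first case and $\tau(t,s)=h(s,\emptyset,t)$ otherwise. Then $\tau(t,s)$ has the order of $t$, and has the colours of $s$ on parallel pairs. On an opposite pair $p$ its colour is $\psi(t(p),s(p))$, for a fixed operation $\psi$.

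The algorithm establishes pair-consistency, finds a solution $o$ of the order instance, and solves the Boolean instance formed by the fibres over $o$. The last step is polynomial by Schaefer's theorem [19]. We must show that if there is any solution, then there is one with order $o$.

Let $\mathcal O$ be the set of solutions of the order instance, which is ll-closed. Any $u\in\mathcal O$ can be turned into $o$ by swaps of neighbouring variables within $\mathcal O$. To see this, let $u\neq o$ and let $A$ be their longest common prefix. Let $v$ be the next variable in $o$, and let $w$ be the predecessor of $v$ in $u$. Let $M$ be the set of variables before $w$ in $u$. Then
$$u'=\mathrm{ll}\big(u,\,M,\,\mathrm{ll}(o,A\cup\{v\},u)\big)\in\mathcal O$$
is $u$ with $w$ and $v$ swapped. It disagrees with $o$ on fewer pairs.

It remains to turn a solution $s$ with order $u$ into one with order $u'$. Choose a colour $\gamma$ that occurs with $v<w$ in the common projection to $vw$. Let $s'$ have order $u'$, colour $\psi(\gamma,s(vw))$ on $vw$, and the colours of $s$ elsewhere.

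Only the constraints containing both $v$ and $w$ are affected. In such a constraint, choose $t\in S_j$ with order $u'$, and $t'\in S_j$ with $v<w$ and $t'(vw)=\gamma$. Then $s'$ restricts to $\tau(\tau(t,t'),s)\in S_j$. So $s'$ is a solution.

**Case B: $\varphi_2=\mathrm{pr}_1$ and $\varphi_0=\mathrm{pr}_2$.** Replace $h(t,L,s)$ by $h(h(t,L,s),L,s)$. This rule has the same $\varphi_i$ and also preserves the $S_j$. It gives *every* pair outside $L$ its colour in $s$, because such a pair is parallel in the second application.

As in the temporal algorithms of [8, 9], we build the order from the bottom. Here we must choose colours along the way. We keep a list $A$ of *placed* variables. A pair is *settled*

- if it meets $A$, when $\varphi_1\neq\mathrm{pr}_2$;
- if it lies inside $A$, when $\varphi_1=\mathrm{pr}_2$.

Throughout, the placed variables come first in all members of all constraints, in the order of $A$. Each settled pair has one fixed colour.

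For an unplaced variable $v$, let $N_v$ be the set of pairs that become settled when $v$ is appended to $A$. If $v\in X_j$, let $S_j^v$ consist of the members of $S_j$ in which $v$ precedes all other unplaced variables. Otherwise let $S_j^v=S_j$. The Boolean instance $B_v$ has variable set $N_v$, and its constraints are the projections of the $S_j^v$ to the pairs from $N_v$.

> **Input:** an instance with admissible constraints.
> While some variable is unplaced:
> 1. Establish pair-consistency.
> 2. Reject if $B_v$ is unsatisfiable for every unplaced $v$.
> 3. Choose such a $v$ and a solution $\beta$ of $B_v$. Take the least solution if $\varphi_1=\min$, and the greatest if $\varphi_1=\max$.
> 4. Restrict each $S_j$ to the members of $S_j^v$ that agree with $\beta$, and append $v$ to $A$.
>
> Accept.

Write $L=A\cup\{v\}$.

*Running time.* Let $t,s\in S_j^v$ with $v\in X_j$. Then $h(t,L,s)$ has the order of $s$. If $\varphi_1$ is a projection, it has the colours of $t$ on $N_v$. So the projection of $S_j^v$ to $N_v$ equals the projection of any one non-empty fibre, and it is preserved by $\omega$. If $\varphi_1$ is $\min$ or $\max$, the projection is preserved by $\varphi_1$. In either case, steps 2 and 3 take polynomial time.

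*Correctness.* A solution whose first unplaced variable is $v$ yields a solution of $B_v$, so rejection is correct. On acceptance all pairs are settled and no constraint is empty, so we have a solution. It remains to show that step 4 preserves satisfiability.

Let $s$ be a solution before that step. Let $o'$ be the order that lists $A$, then $v$, then the other variables as in $s$. For each $j$ with $v\in X_j$, choose $t_j\in S_j^v$ that agrees with $\beta$. We shall change only the position of $v$ and the colours of pairs containing $v$, so the other constraints are not affected.

*Subcase $\varphi_1\ne\mathrm{pr}_2$.* Here $N_v$ consists of the pairs $vw$ with $w\notin L$. The graph $h(t_j,L,s)$ has order $o'$. It agrees with $s$ on the settled pairs and on the pairs outside $L$. Its colour on $vw\in N_v$ is determined by $\beta(vw)$ and the restriction of $s$ to $vw$, and so does not depend on $j$. Hence these graphs combine to a solution $s'$ with order $o'$.

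Repeat the construction with $s'$ in place of $s$. The pairs in $N_v$ are now parallel and receive the colours $\varphi_1(\beta,s')$. These equal $\beta$: either $\varphi_1=\mathrm{pr}_1$, or $\beta$ is the appropriate extremal solution of $B_v$, which $s'$ also solves.

*Subcase $\varphi_1=\mathrm{pr}_2$.* Here $N_v$ consists of the pairs $xv$ with $x\in A$. For graphs $t,t'$ with the same order and an initial segment $M$, the graph $h(t,M,t')$ takes the lower stars of $M$ from $t$ and the others from $t'$. So every fibre of $S_j$ is the product of its projections to the lower stars.

Let $W$ be the set of unplaced variables that precede $v$ in $s$. For $w\in W$, choose a colour $\gamma_w$ that occurs with $v<w$ in the common projection to $vw$. One exists because $B_v$ is satisfiable. Let $\psi$ describe the action of $h$ on opposite pairs with one end in the initial segment. Define $s'$ to have order $o'$, colours $\beta$ on $N_v$, colour $\psi(\gamma_w,s(vw))$ on $vw$ for $w\in W$, and the colours of $s$ elsewhere.

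Fix $j$ with $v\in X_j$. For every $t\in S_j^v$ that agrees with $\beta$, the graph $h(t,L,s)$ has order $o'$ and agrees with $s'$, except possibly on the pairs $vw$ with $w\in W$. In particular, it agrees with $s'$ on the lower star of every vertex outside $W$.

For $w\in W\cap X_j$, choose $t'\in S_j$ with $v<w$ and $t'(vw)=\gamma_w$, and put $t=h(t_j,L,t')$. Then $t\in S_j^v$ agrees with $\beta$, and $t(vw)=\gamma_w$. So $h(t,L,s)$ agrees with $s'$ on the lower star of $w$ as well. By the product property, $s'$ restricts to a member of $S_j$. Thus $s'$ is the required solution. ∎

### 5.3. Contracting variables

When there is no injective solution, we look for two variables that may be identified. This strategy also underlies the algorithms in [11, 16]. We find the two variables by minimising the set of pairs whose colours are required to be consistent.

Consider a normalised instance with pp-definable constraints $(X_j,R_j)$, and let $P$ be a set of pairs of variables. Let $S_j^P$ consist of the ordered graphs on $X_j$ that agree with some injective member of $R_j$ in their order and in the colours of the pairs from $P$. Let $\mathcal I_P$ be the instance with these constraints.

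Each $S_j^P$ is admissible, because $h$ and $\omega$ compute colours pair by pair. So Lemma 5.3 decides $\mathcal I_P$. The instance $\mathcal I_\emptyset$ is satisfiable, by normalisation. If $P$ contains all pairs, the solutions of $\mathcal I_P$ are the injective solutions of the given instance.

**Lemma 5.4.** *Let $P$ be inclusion-minimal such that $\mathcal I_P$ is unsatisfiable. Then every solution of the given instance identifies the two ends of every pair in $P$.*

*Proof.* Put $g(s,t)=h(s,X,t)$, and define
$$\ell(s,t)=\begin{cases}g(s,g(s,t))&\text{if }\varphi_2=\mathrm{pr}_1,\\ g(g(s,t),s)&\text{if }\varphi_2=\mathrm{pr}_2.\end{cases}$$
This configuration has order $\mathrm{lex}(s,t)$. A pair that $s$ does not identify is parallel in $s$ and $g(s,t)$, so it keeps its colour from $s$. The colour of a pair that $s$ identifies depends only on the restriction of $t$ to that pair.

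Let $s$ be a solution, and let $Q$ be the set of pairs in $P$ that $s$ identifies. Suppose that $Q\ne P$. By minimality, $\mathcal I_Q$ has a solution $t$. For each $j$, choose an injective $t_j\in R_j$ that agrees with $t$ in its order and on the pairs from $Q$.

Then $\ell(s,t_j)\in R_j$ is injective, and it agrees with $\ell(s,t)$ in its order and on the pairs from $P$. So $\ell(s,t)$ solves $\mathcal I_P$, a contradiction. ∎

*Proof of Proposition 5.1.* Normalise the instance. If $\varphi_0$ or $\varphi_2$ is not a projection, accept, by Lemma 5.2. Otherwise use Lemma 5.3 to test for an injective solution, and accept if there is one.

If there is none, start from the set of all pairs and delete pairs one at a time to find a minimal $P$ with $\mathcal I_P$ unsatisfiable. This set is non-empty. Identify the ends of one of its pairs and start again, which is correct by Lemma 5.4. Each round takes polynomial time and removes a variable. ∎

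**Example 5.5.** The relations of Example 1.1 contain only injective tuples. Any solution can therefore be made injective by separating equal variables. The fibres are affine. Consider the rule on ordered graphs that takes the colours of the pairs meeting $L$ from $t$, and all other colours from $s$. If $L$ is empty, it returns $s$. Otherwise it keeps the least vertex of $t$ in first place, together with all colours at that vertex. So it preserves $\mathrm{Lin}_a$ and $\mathrm{First}_a$, and Case B of Lemma 5.3 solves the problem.

## 6. Classification

*Proof of Theorem 1.4.* By Theorem 2.1, exactly one of the two algebraic conditions holds, and the first holds exactly when $\mathfrak B$ is hard. The problem $\mathrm{CSP}(\mathfrak B)$ is in NP, since one can guess a configuration on the variables. So it is NP-complete in the first case.

Suppose that $\mathfrak B$ is not hard. If item 1 of Proposition 3.1 applies, then $\mathrm{CSP}(\mathfrak B)$ is in P by Theorem 2.2. Otherwise $(\mathfrak B,O_0,O_1)$ is not hard. By Propositions 4.2 and 4.3, it satisfies the hypotheses of Proposition 5.1, possibly after reversing the order. Hence its CSP is in P, and so is $\mathrm{CSP}(\mathfrak B)$. ∎

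Theorem 1.3 follows by taking for $\mathfrak B$ the structure whose relations are defined in $\mathfrak D$ by the formulas in $\Psi$.

## 7. Future Work

Two extensions suggest themselves, and our proof gives neither. For ordered $k$-uniform hypergraphs with $k\geq3$, a swap of two neighbouring variables affects many hyperedges at once, whereas Case A of Lemma 5.3 has to repair only one pair. For ordered graphs with more than two colours, the short list of idempotent binary Boolean operations is no longer available. A classification there would contain the dichotomy for all finite-domain CSPs.

## References

[1] L. Barto, M. Kompatscher, M. Olšák, T. V. Pham, M. Pinsker. Equations in oligomorphic clones and the constraint satisfaction problem for ω-categorical structures. *J. Math. Logic* 19, 2019.

[2] L. Barto, J. Opršal, M. Pinsker. The wonderland of reflections. *Israel J. Math.* 223, 2018.

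[3] L. Barto, M. Pinsker. Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems). *SIAM J. Comput.* 49, 2020.

[4] M. Bodirsky. *Complexity Classification in Infinite-Domain Constraint Satisfaction.* Habilitation thesis, 2012. arXiv:1201.0856.

[5] M. Bodirsky, J. Greiner. The complexity of combinations of qualitative constraint satisfaction problems. arXiv:1801.05965.

[6] M. Bodirsky, P. A. Grzywaczyk. Finite-on-top-of-temporal CSPs in fixed-point logic. arXiv:2610.18287.

[7] M. Bodirsky, P. Jonsson, B. Martin, A. Mottet, Ž. Semanišinová. Complexity classification transfer for CSPs via algebraic products. arXiv:2211.03340.

[8] M. Bodirsky, J. Kára. The complexity of temporal constraint satisfaction problems. *J. ACM* 57, 2010.

[9] M. Bodirsky, J. Kára. A fast algorithm and Datalog inexpressibility for temporal reasoning. *ACM Trans. Comput. Logic* 11, 2010.

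[10] M. Bodirsky, A. Mottet. A dichotomy for first-order reducts of unary structures. *Log. Methods Comput. Sci.* 14, 2018.

[11] M. Bodirsky, M. Pinsker. Schaefer's theorem for graphs. *J. ACM* 62, 2015.

[12] M. Bodirsky, M. Pinsker. Canonical functions: a proof via topological dynamics. *Contrib. Discrete Math.* 16, 2021.

[13] M. Bodirsky, M. Pinsker, A. Pongrácz. The 42 reducts of the random ordered graph. *Proc. London Math. Soc.* 111, 2015. arXiv:1309.2165.

[14] M. Bodirsky, M. Pinsker, T. Tsankov. Decidability of definability. *J. Symb. Logic* 78, 2013.

[15] L. Dorochko, M. Wrona. Constraint satisfaction problems over finitely bounded homogeneous structures: a dichotomy between FO and L-hard. arXiv:2601.22691.

[16] A. Mottet, T. Nagy, M. Pinsker. An order out of nowhere: a new algorithm for infinite-domain CSPs. *ICALP*, 2024. arXiv:2301.12977.

[17] A. Mottet, M. Pinsker. Cores over Ramsey structures. *J. Symb. Logic* 86, 2021.

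[18] A. Mottet, M. Pinsker. Smooth approximations: an algebraic approach to CSPs over finitely bounded homogeneous structures. *J. ACM* 71, 2024.

[19] T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.
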